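\documentclass[10pt,letterpaper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lip}{Lip}

\title{A short proof of the second-order Wasserstein response\\ for L\'evy laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the variance-weighted jump measure of an infinitely divisible law with a
Gaussian factor is displaced and reweighted, the distribution function has a
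second-order expansion in $L^1$. Autran proved this and deduced the second-order
behaviour of the Wasserstein--1 distance. We give a shorter proof, with the same
explicit constant. Displacement and reweighting receive separate parameters.
Displacing first keeps the measure positive, and along this route the expansion
is Taylor's formula for the characteristic function, read in $L^1$. The proof
uses no generator estimates or test functions, and a vanishing first response
needs no separate remainder estimate. It works at every order, and it gives the
signed second coefficient of the distance under a second displacement moment
instead of a third.
\end{abstract}

\section{Introduction}

Let a centered infinitely divisible law have characteristic $v\delta_0+\delta_1$,
that is, Gaussian variance $v>0$ and unit jumps at unit rate. Replacing
$\delta_1$ by $\delta_{1+\varepsilon}$ changes the law by order $|\varepsilon|$
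in the Wasserstein distance $W_1$. Replacing it by
$\frac12(\delta_{1-\varepsilon}+\delta_{1+\varepsilon})$ changes the law only by
order $\varepsilon^2$. The main result of \citet[Theorems~3--5]{Autran2026}
accounts for both orders. It concerns a perturbation that displaces the
characteristic, adds signed mass to it, and shifts the mean. It expands the
distribution function in $L^1$ with an explicit cubic remainder, and determines
$W_1$ up to $o(\varepsilon^2)$. We restate it as Theorem~\ref{thm:main} and prove
it using only textbook facts.

The Fourier transform of the perturbed law is an explicit exponential, so one
would like simply to differentiate it in $\varepsilon$. As long as the
characteristic is positive and keeps a Gaussian part, Young's inequality bounds
every derivative in $L^1$. The obstacle is that positivity can fail at
intermediate parameters. For $0<c\leq1$, the measure
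\[
 v\delta_0+\delta_{1+\varepsilon}-\varepsilon\delta_{1+c}
\]
is positive at $\varepsilon=0$ and at $\varepsilon=c$, but nowhere in between. We
therefore use one parameter for the displacement and another for the added mass,
and travel from $(0,0)$ to $(\varepsilon,\varepsilon)$ through the corner
$(\varepsilon,0)$. Positivity holds on the first leg because mass is only moved,
and on the second leg by convexity. Taylor's formula along the two legs gives an
expansion of any order $n$ (Theorem~\ref{thm:all}). The cases $n=2,3,4$ supply
all the remainder estimates of Theorem~\ref{thm:main}.

\paragraph{Related work.}
The only earlier proof we know is that of
\citet[Appendices~B.3--B.5]{Autran2026}. It combines two expansions on test
functions: one of the generator in $\varepsilon$, and one of the law in an
auxiliary interpolation parameter. Six operator estimates control the combination.
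Three adjoint identities, an approximation lemma for Lipschitz functions, and
duality then lead back to distribution functions. The case of a vanishing first
response has its own proof, with a cutoff argument and further remainder
estimates. Theorem~\ref{thm:all} replaces these steps. We keep from that paper the
setting and the use of Gaussian derivative norms. We also keep its three short
observations about the coefficients: the first determines the tangent, the first
is analytic, and dispersion is visible at low frequency.

Differentiating the transform along an affine path of characteristics, as on our
second leg, is an established device. See \citet{HPS1998} for interpolation of
exponents, and \citet[Section~2.4]{Pinelis2015} for first and second variations of
moments computed from the representation \eqref{eq:kolmogorov} below.
\citet{Last2014} expands Poisson functionals under dominated changes of intensity.
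Taylor's formula along a path inside a nonconvex set goes back to
\citet{Whitney1934}. Reading powers of $i\xi$ as derivatives of a Gaussian is
familiar from Edgeworth expansions, and we track constants by Cauchy's method of
majorants. The derivative of the $L^1$ norm is also standard; see
\citep[Lemma~12]{GKRS2022}.

\paragraph{Organization.}
Section~\ref{sec:method} sets up the two-parameter family.
Section~\ref{sec:response} states the expansions, and Section~\ref{sec:scope}
describes their scope. Appendix~\ref{app:proofs} contains the whole proof.
Appendix~\ref{app:extra}, on which nothing else depends, recovers some companion
bounds from \citep{Autran2026}.

\section{Terminal laws and the two-parameter method}\label{sec:method}

\subsection{Notation and standard facts}

For a finite signed measure $\nu$ on $\R$, let $\norm\nu_{\TV}\coloneqq|\nu|(\R)$
and $\widehat\nu(\xi)\coloneqq\int e^{-i\xi x}\nu(\mathrm dx)$. Integrable
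functions are transformed in the same way. A law $\lambda$ has distribution
function $F_\lambda$, and $g_v$ is the $N(0,v)$ density.

We use the L\'evy--Khintchine theorem \citep[Theorem~8.1]{Sato1999} in Kolmogorov's
form. The infinitely divisible laws of finite variance are exactly those with
\begin{equation}\label{eq:kolmogorov}
 \widehat\lambda(\xi)=\exp\Bigl(-i\xi m+(i\xi)^2\int_\R\int_0^1(1-r)e^{-i\xi ry}
 \dd r\,\Gamma(\mathrm dy)\Bigr),
\end{equation}
where $m\in\R$ is the mean and $\Gamma$ is a finite positive measure, called the
\emph{characteristic}. The Gaussian variance is $\Gamma(\{0\})$, and the L\'evy
measure is $y^{-2}\Gamma(\mathrm dy)$ on $y\neq0$. The exponent is additive in
$\Gamma$, so if $\Gamma\geq v\delta_0$ with $v>0$, then $\lambda$ has density
$g_v*\rho$ for a probability law $\rho$.

For two laws $\lambda,\lambda'$ with finite first moments, the function
$f\coloneqq F_{\lambda'}-F_\lambda$ is integrable and has derivative
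$\lambda'-\lambda$. It satisfies
\begin{equation}\label{eq:cdf}
 i\xi\widehat f=\widehat{\lambda'}-\widehat\lambda,
 \qquad W_1(\lambda',\lambda)=\norm f_1;
\end{equation}
see \citep{Vallender1974} for the second identity.

\subsection{A lifted perturbation with two parameters}

Let $\lambda$ have mean $m$, characteristic $v\delta_0+\mu$ with $v>0$ and
$\mu\geq0$, and density $p$. A perturbation consists of a number $\alpha\in\R$, a
finite signed measure $\eta$, and a finite positive measure
$\Pi(\mathrm dy,\mathrm dz)$ on $\R^2$ with first marginal $\mu$. Mass at $y$ will
travel with velocity $z$. Put $M_k\coloneqq\int|z|^k\dd\Pi$ and
\[
 \Gamma_{s,t}\coloneqq v\delta_0+(y+sz)_\#\Pi+t\eta,\qquad (s,t)\in\R^2,
\]
where $\#$ denotes the image measure. Let $\Psi(s,t)$ be the exponent in
\eqref{eq:kolmogorov} for the pair $(m+t\alpha,\Gamma_{s,t})$, and let
$\phi\coloneqq e^\Psi$. These functions are defined on all of $\R^2$; we suppress
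their dependence on $\xi$.

Fix $0<v_*\leq v$, and write
\[
 \Omega\coloneqq\{(s,t):\Gamma_{s,t}\geq v_*\delta_0\},\qquad
 g\coloneqq g_{v_*},\qquad K_j\coloneqq\norm{g^{(j)}}_1 .
\]
For $(s,t)\in\Omega$, the function $\phi(s,t)$ is the transform of $g*\rho_{s,t}$
for a probability law $\rho_{s,t}$. As in \citep{Autran2026}, we call
$\varepsilon$ \emph{admissible} if $(\varepsilon,\varepsilon)\in\Omega$, and then
$\lambda_\varepsilon$ denotes the law with transform
$\phi(\varepsilon,\varepsilon)$. All limits $\varepsilon\to0$ are taken over
admissible values, of either sign.

The key observation is that, for admissible $\varepsilon$,
\begin{equation}\label{eq:corner}
 (u\varepsilon,0)\in\Omega\quad\text{and}\quad
 (\varepsilon,u\varepsilon)\in\Omega\qquad\text{for all }0\leq u\leq1 .
\end{equation}
Indeed, $\Gamma_{s,0}\geq v\delta_0$ for every $s$, and
$\Gamma_{\varepsilon,u\varepsilon}
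=(1-u)\Gamma_{\varepsilon,0}+u\Gamma_{\varepsilon,\varepsilon}$.

\section{Response formulas and cancellation}\label{sec:response}

\subsection{An expansion at every order}

Let $n\geq1$ and $M_n<\infty$. The remainder constant is read off from the
polynomial
\begin{equation}\label{eq:P}
 P(s,t)\coloneqq t\bigl(|\alpha|X+\tfrac12\norm\eta_{\TV}X^2\bigr)
 +\sum_{k=1}^n\frac{M_kX^{k+2}}{(k+2)!}\,s^k
\end{equation}
in an indeterminate $X$. Let $\mathsf K$ be the linear map that sends $X^j$ to
$K_{j-1}$ for $j\geq1$. For $1\leq k+l\leq n$, let $c_{kl}$ be the image under
$\mathsf K$ of the coefficient of $s^kt^l$ in $e^{P(s,t)}$. Set
$C_n\coloneqq\sum_{k+l=n}c_{kl}$. In particular,
\begin{equation}\label{eq:C3}
 C_3=\mathsf K\Bigl(\frac{L^3}6+\frac{M_2X^4L}{24}+\frac{M_3X^5}{120}\Bigr),
 \qquad L\coloneqq|\alpha|X+\frac{\norm\eta_{\TV}}2X^2+\frac{M_1}6X^3 .
\end{equation}
Multiplied out, this is term for term the constant of
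\citep[Appendix~B.3]{Autran2026}.

\begin{theorem}[Expansion of order $n$]\label{thm:all}
Let $n\geq1$ and $M_n<\infty$. There are real functions $T_1,\dots,T_n\in L^1(\R)$,
determined by
\begin{equation}\label{eq:Tj}
 i\xi\widehat T_j=\frac1{j!}\,\frac{\mathrm d^j}{\mathrm d\varepsilon^j}
 \phi(\varepsilon,\varepsilon)\Big|_{\varepsilon=0},
\end{equation}
such that every admissible $\varepsilon$ satisfies
\begin{equation}\label{eq:all}
 F_{\lambda_\varepsilon}-F_\lambda
 =\sum_{j=1}^{n-1}\varepsilon^jT_j+\varepsilon^nR_\varepsilon,
 \qquad \norm{R_\varepsilon}_1\leq C_n .
\end{equation}
Moreover, $R_\varepsilon\to T_n$ in $L^1$ as $\varepsilon\to0$.
\end{theorem}

\paragraph{Proof idea.}
On $\Omega$, each derivative of $\phi$ is the transform of a sum of Gaussian
derivatives convolved with finite measures. Taylor's formula in $t$ and then in
$s$ evaluates these derivatives only at the points \eqref{eq:corner}. See
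Appendix~\ref{proof:all}.

\subsection{The second-order response}

Assume $M_2<\infty$. Let $J$ and $S$ be the first marginals of $z\Pi$ and
$z^2\Pi$, and let $\tau\coloneqq\eta-J'$ in the sense of distributions. In the
notation of \citep{Autran2026}, put
\begin{align*}
 \mathcal A^*f(x)&\coloneqq-\alpha f'(x)
 +\int_\R\!\int_0^1(1-r)f''(x-ry)\dd r\,\eta(\mathrm dy)
 -\int_\R\!\int_0^1r(1-r)f'''(x-ry)\dd r\,J(\mathrm dy),\\
 \mathsf Q_p(S)(x)&\coloneqq\frac12\int_\R\!\int_0^1r^2(1-r)p'''(x-ry)\dd r\,
 S(\mathrm dy).
\end{align*}
The first formula gives an integrable function whenever $f',f'',f'''\in L^1$.

\begin{theorem}[Second-order response, after Autran]\label{thm:main}
Let $M_2<\infty$. The first two coefficients are the integrable functions
\begin{equation}\label{eq:T12}
 T_1=\mathcal A^*F_\lambda,\qquad T_2=\mathsf Q_p(S)+\tfrac12\mathcal A^*T_1 .
\end{equation}
\begin{enumerate}
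\item[(a)] If $M_3<\infty$, then for every admissible $\varepsilon$, with $C_3$
as in \eqref{eq:C3},
\[
 \norm{F_{\lambda_\varepsilon}-F_\lambda-\varepsilon T_1-\varepsilon^2T_2}_1
 \leq C_3|\varepsilon|^3,\qquad
 \bigl|W_1(\lambda_\varepsilon,\lambda)
 -\norm{\varepsilon T_1+\varepsilon^2T_2}_1\bigr|\leq C_3|\varepsilon|^3 .
\]
\item[(b)] If $(\alpha,\tau)\neq(0,0)$, then $\norm{T_1}_1>0$ and
\[
 W_1(\lambda_\varepsilon,\lambda)=|\varepsilon|\,\norm{T_1}_1
 +\varepsilon|\varepsilon|\int_\R\sgn(T_1)\,T_2\dd x+o(\varepsilon^2).
\]
\item[(c)] If $(\alpha,\tau)=(0,0)$, then
\[
 \norm{F_{\lambda_\varepsilon}-F_\lambda-\varepsilon^2\mathsf Q_p(S)}_1
 =o(\varepsilon^2),\qquad
 W_1(\lambda_\varepsilon,\lambda)
 =\varepsilon^2\norm{\mathsf Q_p(S)}_1+o(\varepsilon^2),
\]
and $M_2>0$ implies $\norm{\mathsf Q_p(S)}_1>0$. Both errors are
$O(|\varepsilon|^3)$ when $M_3<\infty$. They are $O(\varepsilon^4)$ when
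$M_4<\infty$ and the reflection $(y,z)\mapsto(y,-z)$ preserves $\Pi$.
\end{enumerate}
\end{theorem}

\begin{remark*}
Parts (a), (b), and (c) are Theorems~3, 4, and~5 of \citep{Autran2026}, where
$T_1$ is written $\mathsf T_p(\alpha,\eta,J)$. Two hypotheses made there have been
dropped: $|\varepsilon|\leq1$ in (a), and $M_3<\infty$ in (b).
\end{remark*}

\paragraph{Proof idea.}
Theorem~\ref{thm:all} provides the remainders. The formulas for $T_1$ and $T_2$,
and the conditions under which they vanish, are read from \eqref{eq:Tj}. See
Appendix~\ref{proof:main}.

\section{Conclusions and extensions}\label{sec:scope}

Once mass is moved before it is changed, the response formulas follow from the
chain rule, Young's inequality, and Taylor's formula. Passing through the corner
does not enlarge the constant, because the bound $c_{kl}$ on each normalized
derivative holds throughout $\Omega$. Appendix~\ref{app:extra} recovers the sharper
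constants that \citep{Autran2026} records for case (c), its first-order bound in
the bounded-Lipschitz norm, and the linear stability theorem of its Appendix~A.
We do not treat its results on remeshing, vanishing smoothing, or multivariate and
state-dependent models.

\appendix
\numberwithin{equation}{section}

\section{Proofs of the expansions}\label{app:proofs}

\subsection{Proof of Theorem~\ref{thm:all}}\label{proof:all}

\begin{proof}
\emph{Step 1: the derivatives of $\phi$.}
Since $M_n<\infty$, the function $\Psi$ is of class $C^n$ on $\R^2$ for each fixed
$\xi$. It is the sum of a function of $s$ and a linear function of $t$. Its only
derivatives of orders $1,\dots,n$ that can be nonzero are
\begin{equation}\label{eq:dPsi}
 \partial_t\Psi=-\alpha\,i\xi+(i\xi)^2\widehat\sigma_0,\qquad
 \partial_s^k\Psi=(i\xi)^{k+2}\widehat\sigma_{k,s}\quad(1\leq k\leq n).
\end{equation}
Here, with $r\in[0,1]$, the measure $\sigma_0$ is the image of
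$(1-r)\dd r\,\eta(\mathrm dy)$ under the map $ry$, and $\sigma_{k,s}$ is the image
of $(1-r)(-rz)^k\dd r\,\Pi(\mathrm dy,\mathrm dz)$ under the map $r(y+sz)$. Hence
\[
 \norm{\sigma_0}_{\TV}\leq\frac{\norm\eta_{\TV}}2,\qquad
 \norm{\sigma_{k,s}}_{\TV}\leq\frac{M_k}{(k+1)(k+2)} .
\]
If in \eqref{eq:dPsi} we replace $i\xi$ by $X$, $-\alpha$ by $|\alpha|$, and each
transform by the corresponding bound, we obtain exactly $\partial_tP(0,0)$ and
$\partial_s^kP(0,0)$.

Write $\phi_{kl}\coloneqq\partial_s^k\partial_t^l\phi/(k!\,l!)$, and let
$1\leq k+l\leq n$. By the chain rule, $\phi_{kl}$ is $\phi$ times a polynomial in
the derivatives \eqref{eq:dPsi}, with positive coefficients and no constant term.
It is thus a finite sum of terms
$c\,(i\xi)^j\widehat\nu_1\cdots\widehat\nu_q\,\phi$, where $c>0$, $j\geq1$, and
$\nu_1,\dots,\nu_q$ are taken from
$-\alpha\delta_0,\sigma_0,\sigma_{1,s},\dots,\sigma_{n,s}$. For $(s,t)\in\Omega$,
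such a term is $i\xi$ times the transform of
\begin{equation}\label{eq:term}
 c\,g^{(j-1)}*\rho_{s,t}*\nu_1*\dots*\nu_q .
\end{equation}
By Young's inequality, this function has $L^1$ norm at most
$cK_{j-1}\norm{\nu_1}_{\TV}\cdots\norm{\nu_q}_{\TV}$. Let $H_{kl}(s,t)$ be the sum
of the functions \eqref{eq:term}. The same polynomial, evaluated at the derivatives
of $P$ at the origin, is the coefficient of $s^kt^l$ in $e^P$. Therefore
\begin{equation}\label{eq:H}
 \phi_{kl}=i\xi\widehat H_{kl},\qquad\norm{H_{kl}}_1\leq c_{kl}
 \qquad\text{on }\Omega .
\end{equation}

\emph{Step 2: $H_{kl}\colon\Omega\to L^1$ is continuous.}
Let $\omega$ be a finite signed measure, and let $Y_N\to Y$ hold
$|\omega|$-almost everywhere. For $f\in L^1$, continuity of translation and
dominated convergence give
\[
 \norm{f*(Y_N)_\#\omega-f*Y_\#\omega}_1
 \leq\int\norm{f(\cdot-Y_N)-f(\cdot-Y)}_1\dd|\omega|\longrightarrow0 .
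\]
Along a sequence converging in $\Omega$, the measures $\sigma_{k,s}$ have this form
by definition. So do the laws $\rho_{s,t}$: their transforms
$\phi(s,t)/\widehat g$ converge, so they converge weakly by L\'evy's continuity
theorem, and their quantile functions converge almost everywhere on $(0,1)$. The
measures in \eqref{eq:term} have bounded norms, so we may change them one at a
time.

\emph{Step 3: Taylor's formula through the corner.}
Let $\beta_k$ be the probability measure $k(1-u)^{k-1}\dd u$ on $[0,1]$. For fixed
$\xi$, Taylor's formula in $t$, and then in $s$ for each $0\leq l<n$, gives
\begin{align*}
 \phi(\varepsilon,\varepsilon)
 &=\sum_{l=0}^{n-1}\varepsilon^l\phi_{0l}(\varepsilon,0)
 +\varepsilon^n\int_0^1\phi_{0n}(\varepsilon,u\varepsilon)\,\beta_n(\mathrm du),\\
 \phi_{0l}(\varepsilon,0)
 &=\sum_{k=0}^{n-l-1}\varepsilon^k\phi_{kl}(0,0)
 +\varepsilon^{n-l}\int_0^1\phi_{n-l,l}(u\varepsilon,0)\,\beta_{n-l}(\mathrm du).
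\end{align*}
For admissible $\varepsilon$, every point that occurs lies in $\Omega$ by
\eqref{eq:corner}. We may therefore define, in $L^1$,
\[
 T_j\coloneqq\sum_{k+l=j}H_{kl}(0,0),\qquad
 R_\varepsilon\coloneqq\int_0^1H_{0n}(\varepsilon,u\varepsilon)\,\beta_n(\mathrm du)
 +\sum_{k=1}^n\int_0^1H_{k,n-k}(u\varepsilon,0)\,\beta_k(\mathrm du).
\]
By \eqref{eq:H}, these functions satisfy \eqref{eq:Tj} and
$\norm{R_\varepsilon}_1\leq\sum_{k+l=n}c_{kl}=C_n$. Insert the second Taylor
formula into the first, subtract $\phi(0,0)=\widehat\lambda$, and divide by
$i\xi$. By \eqref{eq:cdf}, the two sides of the identity in \eqref{eq:all} have the
same transform for $\xi\neq0$, so they are equal. As $\varepsilon\to0$, both legs
shrink to the origin, and Step~2 gives $R_\varepsilon\to T_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{proof:main}

\begin{proof}
Let $a$ and $b$ be the first and second derivatives of
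$\Psi(\varepsilon,\varepsilon)$ at $\varepsilon=0$. The transform
$\widehat\tau(\xi)=\widehat\eta(\xi)-i\xi\widehat J(\xi)$ is continuous, and
\eqref{eq:dPsi} reads
\[
 a(\xi)=-i\alpha\xi-\xi^2\int_0^1(1-r)\widehat\tau(r\xi)\dd r,\qquad
 b(\xi)=\xi^4\int_0^1r^2(1-r)\widehat S(r\xi)\dd r .
\]
By \eqref{eq:Tj},
\[
 i\xi\widehat T_1=a\,\widehat p,\qquad
 i\xi\widehat T_2=\tfrac12(b+a^2)\,\widehat p .
\]
The definitions give $i\xi\widehat{\mathcal A^*f}=a\,\widehat{f'}$ and
$i\xi\widehat{\mathsf Q_p(S)}=\frac12b\,\widehat p$. All derivatives of $p$ are
integrable, so we may take $f=F_\lambda$ and then $f=T_1$. This proves
\eqref{eq:T12}.

(a) Apply Theorem~\ref{thm:all} with $n=3$, followed by \eqref{eq:cdf} and the
triangle inequality.

(b) Since $a(\xi)=-i\alpha\xi-\int_0^\xi(\xi-\zeta)\widehat\tau(\zeta)\dd\zeta$, we
have $a'(0)=-i\alpha$ and $a''=-\widehat\tau$. Thus $a\not\equiv0$. As $\widehat p$
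has no zeros, $T_1\neq0$. Also
$|\widehat T_1(\xi)|\leq C(1+\xi^2)e^{-v\xi^2/2}$ for some constant $C$, so Fourier
inversion extends $T_1$ to an entire function. Hence $T_1(x)\neq0$ for almost every
$x$. At each such point, $(|T_1+\varepsilon T_2|-|T_1|)/\varepsilon$ tends to
$\sgn(T_1)T_2$, and its modulus is at most $|T_2|$. By dominated convergence,
\[
 \norm{T_1+\varepsilon T_2}_1
 =\norm{T_1}_1+\varepsilon\int_\R\sgn(T_1)\,T_2\dd x+o(|\varepsilon|).
\]
Theorem~\ref{thm:all} with $n=2$ gives
$W_1(\lambda_\varepsilon,\lambda)
=|\varepsilon|\,\norm{T_1+\varepsilon T_2}_1+o(\varepsilon^2)$, and (b) follows.

(c) Now $a=0$, so $T_1=0$ and $T_2=\mathsf Q_p(S)$. The errors $o(\varepsilon^2)$
and $O(|\varepsilon|^3)$ are the cases $n=2$ and $n=3$ of Theorem~\ref{thm:all}.
Since $b(\xi)/\xi^4\to M_2/12$ as $\xi\to0$, we have $\mathsf Q_p(S)\neq0$ when
$M_2>0$. If $\Pi$ is symmetric in $z$, then $J=0$ and $\eta=\tau=0$, so
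$\phi(\varepsilon,\varepsilon)$ is even in $\varepsilon$. When $M_4<\infty$, this
forces $T_3=0$, and the case $n=4$ gives the error $O(\varepsilon^4)$.
\end{proof}

\section{Companion bounds}\label{app:extra}

The two arguments below adapt estimates of
\citet[Appendix~B.5 and Lemma~A.2]{Autran2026} to the present notation.

\subsection{Constants under cancellation}

\begin{proposition}[Sharper remainder in case (c)]
If $(\alpha,\tau)=(0,0)$ and $M_3<\infty$, then every admissible $\varepsilon$
satisfies
\[
 \norm{F_{\lambda_\varepsilon}-F_\lambda-\varepsilon^2\mathsf Q_p(S)}_1
 \leq\frac{K_4M_3}{120}|\varepsilon|^3+\frac{K_7M_2^2}{1152}\varepsilon^4 .
\]
If $\Pi$ is symmetric in $z$ and $M_4<\infty$, the first term may be replaced by
$K_5M_4\varepsilon^4/720$.
\end{proposition}

\begin{proof}
For $k\geq2$, let $\psi_k$ be $\Psi(\varepsilon,\varepsilon)$ minus its Taylor
polynomial of degree $k-1$ at $\varepsilon=0$. By \eqref{eq:dPsi} and the integral
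form of the remainder, $\psi_k$ is $(i\xi)^{k+2}$ times the transform of a measure
of norm at most $M_k|\varepsilon|^k/(k+2)!$. Since $a=0$, we have
$\widehat\lambda_\varepsilon=e^{\psi_2}\widehat p$, and hence
\[
 \widehat\lambda_\varepsilon-\widehat p-\tfrac12\varepsilon^2b\,\widehat p
 =\psi_3\,\widehat p
 +\tfrac12\psi_2^2\int_0^1e^{u\psi_2}\widehat p\;\beta_2(\mathrm du).
\]
The integral is the transform of a mixture of laws with characteristics
$(1-u)\Gamma_{0,0}+u\Gamma_{\varepsilon,\varepsilon}\geq v_*\delta_0$. This mixture
has the factor $g$. Divide by $i\xi$ and bound both terms as in \eqref{eq:term}.
In the symmetric case, $\psi_3=\psi_4$.
\end{proof}

\subsection{Bounded-Lipschitz constants}

Put $\norm\eta_{\BL^*}\coloneqq
\sup\{|\int h\dd\eta|:\norm h_\infty+\Lip(h)\leq1\}$.

\begin{proposition}[Weak norm of the added mass]
\leavevmode
\begin{enumerate}
\item[(a)] Theorem~\ref{thm:all} remains true if the term
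$\frac12\norm\eta_{\TV}X^2$ in \eqref{eq:P} is replaced by
$\norm\eta_{\BL^*}(\frac12X^2+\frac16X^3)$.
\item[(b)] Let $w\in\R$. For $0\leq u\leq1$, let the law $\pi_u$ have mean
$m+u\alpha$ and positive characteristic $\Gamma+u(w\delta_0+\eta)$, possibly with
no Gaussian part. Suppose that $\pi_u$ has a density $q_u\in W^{2,1}(\R)$ for
almost every $u$, and that
$N_j\coloneqq\int_0^1\norm{q_u^{(j)}}_1\dd u<\infty$ for $j=1,2$. Then
\[
 W_1(\pi_0,\pi_1)\leq|\alpha|+\tfrac12N_1|w|
 +\bigl(\tfrac12N_1+\tfrac16N_2\bigr)\norm\eta_{\BL^*}.
\]
\end{enumerate}
\end{proposition}

\begin{remark*}
Part (a) with $n=2$ implies \citep[Theorem~1]{Autran2026}. Part (b) is
\citep[Theorem~A.5]{Autran2026}.
\end{remark*}

\begin{proof}
Let $f\in W^{1,1}(\R)$ and $\theta\coloneqq\sgn(f*\sigma_0)$. The function
\[
 h(y)\coloneqq\int_0^1(1-r)\int_\R\theta(x)f(x-ry)\dd x\dd r
\]
satisfies $\norm h_\infty\leq\frac12\norm f_1$ and
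$\Lip(h)\leq\frac16\norm{f'}_1$. Hence
\begin{equation}\label{eq:BL}
 \norm{f*\sigma_0}_1=\int h\dd\eta
 \leq\bigl(\tfrac12\norm f_1+\tfrac16\norm{f'}_1\bigr)\norm\eta_{\BL^*}.
\end{equation}
For (a), use \eqref{eq:BL} instead of Young's inequality for each factor $\sigma_0$
in \eqref{eq:term}.

For (b), the first formula of \eqref{eq:dPsi} gives
$\partial_u\widehat\pi_u=i\xi\widehat V_u$ for almost every $u$, where
$V_u\coloneqq-\alpha q_u+\frac w2q_u'+q_u'*\sigma_0$. The map
$u\mapsto V_u\in L^1$ is measurable, because $q_u^{(j)}$ is the $L^1$ limit of
$g_\delta^{(j)}*\pi_u$ as $\delta\downarrow0$, and the latter is continuous in $u$
by the argument of Step~2. Comparing transforms gives
$F_{\pi_1}-F_{\pi_0}=\int_0^1V_u\dd u$. Now apply \eqref{eq:BL} with $f=q_u'$.
\end{proof}

\section*{\normalfont\scshape AI Assistance Declaration}
This note, including its proofs, was written by an AI system.

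\end{document}
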